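# Poisson–Dirichlet statistics for the Riemann zeta function down to the microscopic scale, and two-valued overlaps on the critical line

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\tau$ be uniform on $[T,2T]$, and put $L=\log T$ and $t=\log L$. Fix $\theta>-1$ and $\beta>0$, and set
$$I=[-L^\theta,L^\theta],\quad q=\max(-\theta,0),\quad \beta_c=2\sqrt{1+\max(\theta,0)},\quad \lambda=\min(1,\beta_c/\beta).$$
Write $\sigma=\frac12+\eta$ with $\eta=\omega/L$. Let $\mathcal G_\beta$ be the random probability measure on $I$ with density proportional to $|\zeta(\sigma+i\tau+ih)|^\beta$. The overlap $\rho(h,h')$ is the normalized inner product, in $L^2(d\tau)$, of $\log|\zeta(\sigma+i\tau+ih)|$ and $\log|\zeta(\sigma+i\tau+ih')|$.

Given $\tau$, sample $h_1,h_2,\dots$ independently from $\mathcal G_\beta$, and put $\rho_{ij}=\rho(h_i,h_j)$. We say that **(PD)** holds if the following three statements hold as $T\to\infty$, after averaging over all the randomness.

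* **(a)** The law of $\rho_{12}$ tends to $\lambda\delta_q+(1-\lambda)\delta_1$.
* **(b)** (Ghirlanda–Guerra identities.) For each $n$, uniformly over measurable $\Psi:I^n\to[-1,1]$,
$$n\,\mathbb E[\Psi\rho_{1,n+1}]=\mathbb E[\Psi]\,\mathbb E[\rho_{12}]+\sum_{j=2}^n\mathbb E[\Psi\rho_{1j}]+o(1).$$
* **(c)** Each array $(\rho_{ij})_{i,j\le n}$ converges in law to $(q+(1-q)\mathbf 1_{K_i=K_j})_{i,j\le n}$. The labels $K_i$ are sampled from Poisson–Dirichlet weights of parameter $\lambda$ if $\lambda<1$, and are all distinct if $\lambda=1$.

### Previous work

Arguin and Tai [AT] conjectured (a) for $\sigma=\frac12$, bounded intervals and $\beta>2$, and proved it for a model with independent prime phases. Ouimet [O4, O2] proved (PD) for such models.

For $\zeta$ itself, the best result I know is due to Ouimet [O1]. He proves (PD) when
$$\theta>0,\qquad \omega/t^{\phi+1}\to\infty\ \text{ for some }\phi>7/2,\qquad \omega\le t^{O(1)}.$$
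The case $-1<\theta\le0$ is his Conjecture 2.7. His later paper on the maximum [O3] works in the same range. On the critical line, the free energy [AOR] and the tightness of the maximum on bounded intervals [ABR] are known, but I know of no overlap theorem.

### New results

All three theorems are unconditional.

**Theorem 1.** *Let $\theta>-1$ and $\beta>0$. Suppose that $\omega\to\infty$, arbitrarily slowly, and that $\omega=L^{o(1)}$. If both $\theta\ge3$ and $\beta>4$, suppose also that $\omega/t\to\infty$. Then (PD) holds.*

This contains the overlap theorems of [O1] for $\zeta$ and proves Conjecture 2.7 there. (The part of that conjecture about an Euler polynomial follows from Theorem 1 and [O1, Theorem 2.6].)

Let $U=(U_p)$ be independent and uniform on the unit circle. Put $H(h)=-\sum_p\log|1-U_pp^{-\sigma-ih}|$, and let $\mathcal H_\beta$ be the probability measure on $I$ with density proportional to $e^{\beta H}$.

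**Theorem 2.** *Under the hypotheses of Theorem 1, for every $n$,*
$$\big\|\mathbb E_\tau\,\mathcal G_\beta^{\otimes n}-\mathbb E_U\,\mathcal H_\beta^{\otimes n}\big\|_{TV}\to0 .$$

**Theorem 3.** *Let $\sigma=\frac12$, and suppose that $\theta<3$ or $\beta<4$.*

1. *If $\beta\le\beta_c$, then (PD) holds.*
2. *If $\beta>\beta_c$, then every subsequential limit of the law of $\rho_{12}$ equals $(1-x)\delta_q+x\delta_1$ for some $0<x<1$.*

Thus at low temperature the limiting overlap on the critical line takes exactly two values, as Arguin and Tai predicted. I do not prove their predicted weight $x=1-\beta_c/\beta$ on the critical line.

### Method

The difficulty is the normalizing factor $1/Z$ of a Gibbs measure. We construct a *mollifier for the partition function*: a short polynomial $u$ in the prime phases such that $uZ\approx1$ in the random model. Since $Z$ is also close to a short polynomial, this relation can be certified by mean values, so it passes to the phases $p^{-i\tau}$. The construction needs no information about extreme values.

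This use of polynomial certificates is in the spirit of work on bounded independence [Br]. The splitting of the primes into blocks follows [Ha, ABR].

**Conventions.** Constants may depend on $\theta$, $\beta$ and other fixed exponents. For large $T$ they do not depend on $\omega$ or on the parameter $R$ below. We write $\|\cdot\|_\ell$ for the $L^\ell$ norm in $U$, and $|\cdot|_1$ for the $L^1$ norm in the position variables. "Whp" means with probability tending to $1$. Under $\mathbb E_\tau$, functions of $U$ are evaluated at $U_p=p^{-i\tau}$.

## 2. Preliminaries

Extend $U$ completely multiplicatively. A *polynomial* is a finite sum $f=\sum c_{m,n}U(m)\overline{U(n)}$ over coprime $m,n$. Its *length* $M$ is the largest $mn$ that occurs, and $f$ is *short* if $M=T^{o(1)}$. Since $|c_{m,n}|\le\|f\|_1$, termwise integration gives, for $M\le T^{1/10}$,
$$|\mathbb E_\tau f-\mathbb E_Uf|\le 2M^3T^{-1}\|f\|_1\le T^{-1/2}\|f\|_1. \tag{1}$$

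A sum $S$ of independent centered real variables bounded by numbers $c_p$ has *variance proxy* $v=\sum c_p^2$. By Hoeffding's lemma,
$$\mathbb Ee^{xS}\le e^{x^2v/2},\qquad \|S\|_\ell\ll\sqrt{\ell v}. \tag{2}$$
On any probability space, expanding the product and applying Hölder's inequality gives
$$\Big\|\prod(1+e_r)-1\Big\|_\ell\le\prod(1+\|e_r\|_{k_r})-1\qquad\text{if }\sum 1/k_r\le1/\ell. \tag{3}$$

Mertens' estimates and the classical bounds for $\zeta^{\pm1}$ on $\Re s\ge1$ [Ti, Ch. 3] give, for $1\le y\le\infty$,
$$\begin{aligned}\sum_{\log p\le y}\frac{\cos(d\log p)}{p^{2\sigma}}&=\log|\zeta(2\sigma+1/y+id)|+O(1)\\&=\log_+\frac1{\eta+1/y+|d|}+O(\log\log(16+|d|)).\end{aligned} \tag{4}$$
The case $y=\infty$ requires $\eta>0$. Put
$$Q(h,h')=t^{-1}\log_+\min(L,|h-h'|^{-1}).$$
Then $q-o(1)\le Q\le1$ on $I^2$.

By Selberg's theorem (see [Bo, p. 491]), the difference $\log|\zeta(\sigma+iv)|-\Re\sum_{p\le T^{1/100}}p^{-\sigma-iv}$ has bounded mean square on $[T/2,3T]$, uniformly for $\frac12\le\sigma\le1$. With (1) and (4), this gives
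$$\rho=Q+o(1)\quad\text{uniformly on }I^2,\qquad\text{for }0\le\omega\le L^{o(1)}. \tag{5}$$
We may therefore replace $\rho$ by $Q$ throughout.

## 3. A mollifier for the partition function

In Sections 3–5 we assume only that $\omega\to\infty$ and $\omega=L^{o(1)}$. Choose an integer $R\to\infty$ with $e^{2R}\le\omega$, and define $X$ by $\log X=Le^{-R}$. Then $\eta\log X\ge\sqrt\omega\ge e^R$. A quantity is *negligible* if it is $O(e^{-jR})$ for every fixed $j$.

The index $r$ runs over those values in $\{R,2R,4R,\dots\}$ for which the block
$$B_r=\{p:\ Le^{-2r}<\log p\le Le^{-r}\}$$
is nonempty. Larger $r$ means smaller primes, and $\sum_{p\in B_r}1/p\ll r$. Put $\ell_r=r^{1/4}$, so that $\sum_r1/\ell_r\to0$. Define
$$Y_r(h)=\Re\sum_{p\in B_r}\sum_{j\le r^2}\frac{U_p^j}{jp^{j(\sigma+ih)}},\qquad Y=\sum_rY_r,\qquad Z=\int_Ie^{\beta Y(h)}dh .$$
Let $\zeta_X(s)=\prod_{p\le X}(1-U_pp^{-s})^{-1}$. Uniformly in $U$ and $h$,
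$$Y(h)=\log|\zeta_X(\sigma+ih)|+O(2^{-R^2/2}). \tag{6}$$

**Proposition 4.** *There is a short polynomial $u=u_\beta\ge0$ in the phases $(U_p)_{p\le X}$ such that $\|uZ-1\|_\ell$ is negligible for every fixed $\ell$.*

We need a dimension-free approximation lemma. Its proof adapts a complex-analytic idea used for tail spaces in [MN, EI]. On a finite-dimensional torus, let $\Delta$ be the Fourier multiplier with symbol $|m|^2=\sum m_p^2$.

**Lemma 5.** *Let $\ell\ge2$, $0<\delta\le1$, $d\in\mathbb N$ and $\Lambda=(3/\delta)^{\ell/2}$. There is a multiplier $P$ supported on $|m|^2\le d$ such that $\|P-e^{-\delta\Delta}\|_{L^k\to L^k}\le\Lambda e^{-d/\Lambda}$ for all $2\le k\le\ell$.*

*Proof.* The operator $w^\Delta$ is a contraction on $L^2$ for $|w|\le1$. It is a contraction on $L^\infty$ for $w\in[-1,1]$, since it is then a heat operator, composed with $U\mapsto-U$ if $w<0$.

Put $w=\tanh z$ and apply Stein's interpolation theorem on the two strips $0\le\pm\Im z\le\pi/4$. It shows that $(\tanh z)^\Delta$ is a contraction on $L^k$ for $2\le k\le\ell$ and $|\Im z|\le\pi/(2\ell)$. Hence
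$$F(\xi)=\big(\tanh(\tfrac2\ell\operatorname{artanh}\xi)\big)^\Delta=\sum_{n\ge0}F_n\xi^n$$
is holomorphic and contraction-valued on the unit disc. Cauchy's estimate gives $\|F_n\|\le1$. The symbol of $F(\xi)$ at $m$ vanishes to order $|m|^2$ at $\xi=0$, so $F_n$ is supported on $|m|^2\le n$.

We have $F(\xi)=e^{-\delta\Delta}$ when $\frac{1+\xi}{1-\xi}=\coth(\delta/2)^{\ell/2}$. This $\xi$ satisfies $0<\xi\le1-1/\Lambda$. Take $P=\sum_{n\le d}F_n\xi^n$. ∎

*Proof of Proposition 4.* Let $Z_r=\int_I\exp(\beta\sum_{r'\ge r}Y_{r'})\,dh$, with the empty sum equal to $0$, and put $f_r=(Z_{2r}/Z_r)^{1/2}$. Then $1/Z=|I|^{-1}\prod f_r^2$.

The quantity $f_r^{-2}$ is an average of $e^{\beta Y_r}$ against a probability measure that is independent of the block $B_r$. So Jensen's inequality and (2) give
$$\|f_r^{\pm1}\|_{2\ell_r}\le e^{Cr\ell_r}. \tag{7}$$

*Step 1: derivatives.* Let $\partial_p$ be the derivative in $\arg U_p$. We have $|\partial_p^aY|\le(Ca)^ap^{-1/2}$, and mixed derivatives of $Y$ in different primes vanish. By Faà di Bruno's formula, $F=\exp(\beta\sum_{r'\ge r}Y_{r'}(h))$ satisfies
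$$|\partial_{p_1}\cdots\partial_{p_k}F|\le(Ck)^{Ck}\,F\prod_{p\in\{p_1,\dots,p_k\}}p^{-1/2}\qquad(k\ge1), \tag{8}$$
where each distinct prime occurs once in the product.

Among positive functions, property (8) is preserved by integration in $h$. With a larger $C$, it is also preserved by fixed real powers and by products of two functions. This follows from the Faà di Bruno and Leibniz formulas, since a $k$-element set has at most $k^k$ partitions. So $f_r$ satisfies (8), with $C$ independent of $r$ and $T$.

*Step 2: smoothing.* Let $\delta_r=e^{-\sqrt r}$, and write $\delta(p)=\delta_{r'}$ for $p\in B_{r'}$. Fix $r$ and put $k=r^2$. Let $\mathcal L=\sum_{r'\ge r}\delta_{r'}\Delta_{r'}$, where $\Delta_{r'}$ acts on the block $B_{r'}$. Since $(1-e^{-x})^2\le x$, Parseval's identity gives
$$\|(1-e^{-\mathcal L})^kf_r\|_2^2\le\sum_{p_1,\dots,p_k}\delta(p_1)\cdots\delta(p_k)\,\|\partial_{p_1}\cdots\partial_{p_k}f_r\|_2^2 ,$$
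where the primes range over the blocks $r'\ge r$.

Insert (8) and group the tuples by their pattern of equalities. A class of $a$ equal primes contributes $\sum_p\delta(p)^a/p\le(Cr\delta_r)^a$. The sum is therefore at most
$$((Ck)^Cr\delta_r)^k\|f_r\|_2^2\le e^{-k\sqrt r/2}\|f_r\|_2^2 .$$
Also $\|(1-e^{-\mathcal L})^kf_r\|_{2\ell_r}\le2^k\|f_r\|_{2\ell_r}$. Interpolating between these two norms gives
$$\|(1-e^{-\mathcal L})^kf_r\|_{\ell_r}\le2^ke^{-k\sqrt r/(4\ell_r)}\|f_r\|_{2\ell_r}\le e^{-r^2}\|f_r\|_{2\ell_r}. \tag{9}$$

*Step 3: truncation.* Apply Lemma 5 to each block $r'\ge r$, with parameters $\ell_{r'}$, $\delta_{r'}$ and $d_{r'}=\lceil\exp(r'^{4/5})\rceil$. Here $\Lambda\le\exp(r'^{3/4})$, so the error is at most $e^{-r'^3}$. The product $P$ of the resulting multipliers satisfies $\|P-e^{-\mathcal L}\|\le2e^{-r^3}$ on $L^{\ell_r}$. Consequently
$$\|(1-P)^k-(1-e^{-\mathcal L})^k\|\le2k3^ke^{-r^3}\le e^{-r^2}.$$

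Put $v_r=f_r-(1-P)^kf_r$. By (7), (9) and the last bound,
$$\|v_r/f_r-1\|_{\ell_r/2}\le e^{-r^2/2}.$$
Moreover $v_r$ lies in the range of $P$. It is thus a polynomial, and the logarithm of its length is at most $\sum_{r'\ge r}d_{r'}Le^{-r'}\le Le^{-r/2}$.

It follows that $u=|I|^{-1}\prod_r|v_r|^2$ is short. Since $uZ=|\prod_r v_r/f_r|^2$, inequality (3) finishes the proof. ∎

## 4. Approximations under the model Gibbs measure

Let $G=e^{\beta Y}dh/Z$. For a function $F(U,h)$, put $\|F\|_{(\ell)}=(\mathbb E_U\,G(|F|^\ell))^{1/\ell}$. Write $F\approx1$ if $\|F-1\|_{(\ell)}$ is negligible for every fixed $\ell$. This property is preserved by finite products.

If $F$ depends only on $h$ and the blocks $r'\le r$, then for all $\ell\ge1$,
$$\|F\|_{(\ell)}\le e^{Cr/\ell}\sup_h\|F(\cdot,h)\|_{2\ell}. \tag{10}$$
To see this, let $Y'=\sum_{r'\le r}Y_{r'}$, which has variance proxy $O(r)$, and let $G'$ be the Gibbs measure of $Y-Y'$. Jensen's inequality gives $G(|F|^\ell)\le G'(|F|^\ell e^{\beta Y'})\,G'(e^{-\beta Y'})$. Now condition on $G'$ and use Hölder's inequality and (2).

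Fix a smooth $V:\mathbb R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[0,\frac12]$. Define
$$D(s)=\sum_nV\Big(\frac{\log n}{\log X}\Big)\frac{U(n)}{n^s}=\int\widehat V(\xi)\,\zeta_X\Big(s+\frac{i\xi}{\log X}\Big)d\xi\qquad(\Re s>0),$$
where $V(x)=\int\widehat V(\xi)e^{-i\xi x}d\xi$. Put $[z]=\omega+L|z|$.

We will use the following **three-lines bound** twice. Let $\Phi$ be a Banach-valued holomorphic function of polynomial growth on $-\eta\le\Re z\le2$. Suppose that $\|\Phi\|\ll[z]^C$ on the left edge and $\|\Phi\|\ll X^{-1/2}$ on the right edge. Applying the three-lines theorem to $\Phi(z)(\omega+L(z+\eta))^{-C}$ gives
$$\|\Phi(z)\|\ll\omega^CX^{-\eta/5}\ll X^{-\eta/6}\qquad(|z|\le2/L). \tag{11}$$
The right side is negligible.

**Lemma 6.** *For fixed $\ell$ and $\Re(\sigma+z)\ge\frac12-\frac6L$,*
$$\Big\|\frac{\zeta_X(\sigma+z+ih)}{\zeta_X(\sigma+ih)}\Big\|_{(\ell)}+\Big\|\frac{D(\sigma+z+ih)}{\zeta_X(\sigma+ih)}\Big\|_{(\ell)}\ll[z]^C .$$
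*Moreover $\|1/\zeta_X(\sigma+ih)\|_{(\ell)}\ll L^C$ and $D(\sigma+ih)/\zeta_X(\sigma+ih)\approx1$.*

*Proof.* Factor the first ratio over the blocks. If $e^{r/2}\ge2+L|z|$, the log-modulus of the $r$-th factor has variance proxy $\ll|z|^2\sum_{p\in B_r}(\log p)^2/p\ll e^{-r}$. By (10) and (2), its $\|\cdot\|_{(r^2)}$ norm is at most $\exp(C/r+Cr^2e^{-r})$. The product of these bounds is $O(1)$.

The remaining blocks have $r<2\log(2+L|z|)$, and their total variance proxy is $O(\log(2+L|z|))$. By (10) and (2), their product has $\|\cdot\|_{(2\ell)}$ norm at most $(2+L|z|)^C$. Hölder's inequality gives the bound for $\zeta_X$.

The bound for $D$ follows from its integral formula, because $L/\log X\le\omega$ and $\widehat V$ decays rapidly. Taking $z=2$ gives the bound for $1/\zeta_X$.

Finally, on $\Re z=2$ we have $|(D-\zeta_X)(\sigma+z+ih)|\le\sum_{n>\sqrt X}n^{-5/2}\ll X^{-3/4}$. Since $L^C\le X^{1/4}$, the bound (11) applies to $\Phi(z)=(D-\zeta_X)(\sigma+z+ih)/\zeta_X(\sigma+ih)$. ∎

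We also need a clipped Euler product,
$$A(h)=\exp\sum_rY_r(h)\mathbf 1_{|Y_r(h)|\le2r^2}.$$

**Lemma 7.** *For each fixed real $\gamma$ there are polynomials $a^\pm_\gamma(h)$ in $(U_p)_{p\le X}$, short uniformly in $h$, such that $a_\gamma^-\le A^\gamma\le a^+_\gamma$ for every $U$, and $a_\gamma^\pm e^{-\gamma Y}\approx1$.*

*Proof.* With $K=2r^2$, put
$$S_r=\sum_{j<K}\frac{(\gamma Y_r)^j}{j!},\qquad \psi_r=e^{|\gamma|K}(Y_r/K)^K.$$
Comparing power series termwise, separately for $|Y_r|\le K$ and $|Y_r|>K$, gives
$$\big|\exp(\gamma Y_r\mathbf 1_{|Y_r|\le K})-S_r\big|\le\psi_r .$$
The required inequalities therefore hold for
$$a^+_\gamma=\prod_r(S_r+\psi_r),\qquad a_\gamma^-=a_\gamma^+-2\sum_r\psi_r\prod_{r'\ne r}(S_{r'}+\psi_{r'}).$$
The logarithms of their lengths are at most $\sum_r2r^4Le^{-r}=o(L)$.

Taylor's theorem gives $|(S_r+\psi_r)e^{-\gamma Y_r}-1|\le2\psi_re^{2|\gamma Y_r|}$. By (2),
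$$\|\psi_r\|_{4\ell_r}\le(C\sqrt{r\ell_r/K})^K\le e^{-2r^2},\qquad\|e^{2|\gamma Y_r|}\|_{4\ell_r}\le e^{Cr\ell_r}.$$
So (10) gives $\|\psi_re^{2|\gamma Y_r|}\|_{(\ell_r)}\le e^{-r^2}$. We conclude by (3) and Hölder's inequality. ∎

## 5. Transfer to the zeta function

Let $g=g_\beta=uA^\beta$, evaluated at $U_p=p^{-i\tau}$. We regard $g$ as a random finite measure on $I$. Let $\mu=\mu_\beta$ be the measure $g(h)\,dh\,d\mathbb P_\tau$ on pairs $(\tau,h)$.

**Proposition 8.** *The mass $g(I)$ has bounded moments of all orders, and the following quantities are negligible:*
$$\mathbb E_\tau|g(I)-1|,\qquad \int\Big|\Big|\frac{D(\sigma+ih)}{A(h)}\Big|^\beta-1\Big|\,d\mu,\qquad \big\|\mathbb E_\tau g^{\otimes n}-\mathbb E_U\mathcal H_\beta^{\otimes n}\big\|_{TV}.$$

*Proof.* Write $D=D(\sigma+ih)$ and fix an integer $j\ge0$. By Proposition 4, (6) and Lemmas 6 and 7, each of the two short polynomials $\int_Iu|D|^{2j}a^\pm_{\beta-2j}\,dh$ has the form $G(F)$ with $F\approx1$. By (1), their $\tau$-means differ negligibly from $1$. Hence so does $\int|D/A|^{2j}d\mu$, which lies between them.

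By the binomial theorem, $\int(|D/A|^2-1)^{2k}d\mu$ is then negligible for each $k\ge1$. We have $|x^\beta-1|\ll|x^2-1|+|x^2-1|^{2k}$ for $x\ge0$ and $4k\ge\beta$. This handles the second quantity.

Let $w=ua^+_\beta\ge g$ and $M=\int_Iw$. The case $j=0$ shows that $\mathbb E_\tau|w-g|_1$ and $\mathbb E_U|w-G|_1$ are negligible. It also shows that $\mathbb E_U(M-1)^{2k}$ is negligible, and by (1) so is $\mathbb E_\tau(M-1)^{2k}$. This proves the claims about $g(I)$.

The primes $p>X$ are independent of $G$, and their contribution to $H$ has variance proxy $O(X^{-2\eta})$. By (2) and (6), $\mathbb E_U\,G(|e^{\beta(H-Y)}-1|)$ is negligible. Hence so is $\mathbb E_U|G-\mathcal H_\beta|_1$.

For nonnegative densities $\varphi,\varphi'$ of mass at most $1+M$,
$$|\varphi^{\otimes n}-\varphi'^{\otimes n}|_1\le 2n(1+M)^n|\varphi-\varphi'|_1^{1/2}. \tag{12}$$
By Cauchy–Schwarz, it remains only to compare $\mathbb E_\tau w^{\otimes n}$ with $\mathbb E_Uw^{\otimes n}$. Applying (1) to $w(h_1)\cdots w(h_n)\ge0$ bounds their distance by $T^{-1/2}\mathbb E_UM^n$. ∎

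We next replace $D$ by $\zeta$.

**Lemma 9.** *Let $w\ge0$ be a short polynomial in $(U_p)_{p\le X}$. For real $|x|\le2/L$ and $|y|\le T/3$,*
$$\mathbb E_\tau\big[w\,|\zeta(\tfrac12+x+i\tau+iy)|^4\big]\ll e^{4R}\sum_{i=1}^{24}\mathbb E_U\big[w\,|\zeta_X(\tfrac12+\xi_i+iy)|^4\big]_{\rm av}+T^{-1/5}\mathbb E_Uw .$$
*Here each $\xi_i$ is averaged over a circle centered at $0$ of radius at most $6/L$. The circles do not depend on $w$, $x$ or $y$.*

*Proof.* We use Hughes and Young [HY, Theorem 1.1]. Fix a smooth $W\ge0$ supported in $[\frac12,4]$ with $W\ge1$ on $[\frac23,\frac73]$. For coprime $m,n$ with $mn\le T^{1/10}$ and shifts $z_i\ll1/L$, their theorem states that
$$\int\Big(\frac mn\Big)^{-iv}\prod_{i=1}^2\zeta(\tfrac12+z_i+iv)\prod_{i=3}^4\zeta(\tfrac12+z_i-iv)\,W\Big(\frac vT\Big)dv=\sum_{z'}c_{z'}\mathcal Z_{z'}(m,n)+O\big(T^{3/4+\varepsilon}(mn)^{7/8}\big).$$
The sum is over six signed permutations $z'$ of $z$, and the coefficients $c_{z'}\ll T$ do not depend on $m,n$. The function $\mathcal Z_z(m,n)$ is the meromorphic continuation of the diagonal sum $\sum_{mk_1k_2=nk_3k_4}\prod k_i^{-1/2-z_i}$. In particular,
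$$\mathcal Z_z(1,1)=\zeta(2+z_1+\dots+z_4)^{-1}\prod_{i\le2<j}\zeta(1+z_i+z_j).$$

Put $\Pi_z=\zeta_X(\frac12+z_1)\zeta_X(\frac12+z_2)\overline{\zeta_X(\frac12+\bar z_3)\zeta_X(\frac12+\bar z_4)}$. If $mn$ has no prime factor above $X$, comparing Euler factors gives
$$\mathcal Z_z(m,n)=\frac{\mathcal Z_z(1,1)}{\mathbb E_U\Pi_z}\,\mathbb E_U\big[U(m)\overline{U(n)}\,\Pi_z\big].$$
Here $\mathbb E_U\Pi_z$ is the part $p\le X$ of the Euler product of $\mathcal Z_z(1,1)$. Its modulus is $\asymp(\log X)^4$.

Substitute $v=\tau+y$, majorize the range of $v$ by $W(v/T)$, and sum the formula over the coefficients of $w$. The left side is holomorphic in the shifts. By Cauchy's formula, its value at $(x,x,x,x)$ is bounded by a constant times its mean modulus on the torus $|z_i|=(i+2)/L$.

On this torus $|z_i\pm z_j|\ge1/L$ for $i\neq j$. So $\mathcal Z_{z'}(1,1)/\mathbb E_U\Pi_{z'}\ll(L/\log X)^4=e^{4R}$. Bound each $|\Pi_{z'}|$ by the sum of the fourth powers of its four factors, and rotate $U_p$ by $p^{-iy}$. The errors total $O(T^{3/4+\varepsilon+o(1)}\|w\|_1)$. Dividing by $T$ proves the lemma. ∎

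Put $\mathcal E(z,h)=\zeta(\sigma+z+i\tau+ih)-D(\sigma+z+ih)$.

**Proposition 10.** *For every $\beta>0$,*
$$\int\big|\zeta(\tfrac12+z+i\tau+ih)\big|^4A(h)^{-4}d\mu\ll[z]^C\qquad(|\Re z|\le2/L), \tag{13}$$
$$\int|\mathcal E(z,h)|^4A(h)^{-4}d\mu\ll X^{-2\eta/3}\qquad(|z|\le2/L). \tag{14}$$

*Proof.* We have $A^{-4}g\le w:=ua^+_{\beta-4}$. For any $F$, Proposition 4, Lemma 7 and Cauchy–Schwarz give
$$\mathbb E_U\int_Iw|F|^4dh\ll\|F/\zeta_X(\sigma+ih)\|_{(8)}^4. \tag{15}$$
By (1), (15) and Lemma 6, the measure $A^{-4}\mu$ has mass $O(L^C)$.

For $|\Im z|\le T/4$, the bound (13) follows from Lemma 9, (15) and Lemma 6, since $e^{4R}\le\omega^2$. For $|\Im z|>T/4$ it follows from the trivial bound $\zeta(\frac12+z+i\tau+ih)\ll|z|$.

For (14), put $s=\sigma+z+i\tau+ih$ and $\Phi(z)=\frac{s-1}s\,\mathcal E(z,h)$, viewed in $L^4(A^{-4}\mu)$. The factor $\frac{s-1}s$ removes the pole. It has modulus at most $1$ on the strip $-\eta\le\Re z\le2$, and it is $1+o(1)$ for $|z|\le2/L$.

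On $\Re z=-\eta$ we have $\|\Phi\|\ll[z]^C$. For the $\zeta$ term this is (13), and for the $D$ term it follows from (1), (15) and Lemma 6. On $\Re z=2$ we have $\|\Phi\|\ll L^CX^{-3/4}$. Now apply (11). ∎

### Proof of Theorem 2 for $\beta\le4$

For any $\beta$, Theorem 2 follows from
$$u_\beta\int_I|\mathcal E(0,h)|^\beta dh\to0\quad\text{in probability}. \tag{16}$$
Indeed, use $\big||a|^\beta-|b|^\beta\big|\le\varepsilon|b|^\beta+C_\varepsilon|a-b|^\beta$. Then (16) and Proposition 8 give $\big|u|\zeta|^\beta-g\big|_1\to0$ in probability. Hence
$$u_\beta\int_I|\zeta(\sigma+i\tau+ih)|^\beta dh\to1\quad\text{and}\quad|\mathcal G_\beta-g|_1\to0\quad\text{in probability}. \tag{17}$$
Theorem 2 then follows from (12) and Proposition 8.

If $\beta\le4$, the expectation of the left side of (16) is $\int|\mathcal E(0,h)/A|^\beta d\mu$. This tends to $0$ by (14) and Hölder's inequality. ∎

## 6. The random model

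**Proposition 11.** *Let $\eta=L^{-1+o(1)}$; here $\omega$ need not tend to infinity.*

1. *If $b>\beta_c$ and $\kappa=\mathcal H_b^{\otimes2}(|h_1-h_2|\le\eta)$, then $\mathbb E\log(1/\kappa)=O(1)$.*
2. *The measures $\mathcal H_\beta$ satisfy (PD), with $Q$ in place of $\rho$.*

Part 2 is proved in [O2] for a truncated model in a parameter range that does not cover ours. We follow the perturbation method of [AZ, AT, O2].

### Two comparison principles

Consider the functional $\mathbb E\log\int e^{\Gamma}d\nu$, where $\nu$ is a finite measure and $\Gamma$ is a centered field.

**(L)** Suppose that $\Gamma(x)=\Re\sum_{p,j}c_{p,j}(x)U_p^j$ with $|c_{p,j}|\ll p^{-j\sigma}$. Replacing the $U_p^j$ by independent standard complex Gaussians changes the functional by $O(1)$.

This is Lindeberg's argument. Replace one prime at a time, and expand to second order in its contribution. The first two moments agree, and the remainder has mean $O(p^{-3/2})$, which is summable.

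**(K)** Suppose that $\Gamma,\Gamma'$ are Gaussian and that $\mathbb E(\Gamma(x)-\Gamma(y))^2\le\mathbb E(\Gamma'(x)-\Gamma'(y))^2+K$ for all $x,y$. Then the functional of $\Gamma$ exceeds that of $\Gamma'$ by at most $K/4$.

This is the usual Kahane or Sudakov–Fernique interpolation. Along $\sqrt s\,\Gamma+\sqrt{1-s}\,\Gamma'$, the derivative of the functional is one quarter of a two-replica average of the difference of the two increment variances.

### The free energy up to $O(1)$

Put $f(b)=\mathbb E\log\big(\eta^{-1}\int_Ie^{bH}\big)$. We claim that there is $a=a_T\sim t\sqrt{(1+\theta)(1-q)}$ such that
$$f(b)=ba+O_b(1)\qquad\text{for every fixed }b>\beta_c. \tag{18}$$

Split $I$ into $N=2^n$ equal cells of length in $(\eta/2,\eta]$. The covariance $c(d)$ of $H$ at distance $d$ satisfies $|c'|\ll1/\eta$. By (L) and (K),
$$f(b)=\mathbb E\log\sum_{i\le N}e^{b\Gamma_i}+O(1),$$
where $(\Gamma_i)$ is Gaussian with the covariance of $H$ at the midpoints of the cells. By (4), for cells at distance at most $2$,
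$$\mathbb E(\Gamma_i-\Gamma_{i'})^2=\log(1+|i-i'|)+O(1). \tag{19}$$

**Case $\theta\le0$.** Take $a=\log N-\frac34\log\log N$.

For the lower bound, the kernel $\frac12\log_+\frac N{1+|i-i'|}$ is positive definite by Pólya's criterion. By Ding, Roy and Zeitouni [DRZ, Theorem 1.2], the Gaussian field on $\{1,\dots,N\}$ with this covariance has expected maximum $a+O(1)$. By (19) and (K), $f(b)\ge ba-O(1)$.

For the upper bound, take a binary Gaussian branching random walk with $n$ generations and step variance $\frac12\log2$. Let $F_n$ be its log-partition function at inverse temperature $b$. Its increment variances dominate (19) up to $O(1)$, so $f(b)\le\mathbb EF_n+O(1)$. For $b>2$, the variable $F_n-ba$ converges in law, by Webb [We] and Madaule [Ma].

We pass to expectations by the Dekking–Host argument. Splitting at the first generation gives $\mathbb EF_{n+1}\ge\mathbb E\max(F_n,F_n')$, where $F_n'$ is an independent copy. Jensen's inequality at the last generation gives $\mathbb EF_{n+1}\le\mathbb EF_n+C$. Hence $\mathbb E|F_n-\mathbb EF_n|\le2C$, and so $\mathbb EF_n\le ba+O(1)$.

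**Case $\theta>0$.** Let $v=c(0)\sim t/2$, and define $a$ by $N\,\mathbb P(\Gamma_1>a)=1$. Then $a\sim t\sqrt{1+\theta}$ and $a/v\to\beta_c$. The density of $\Gamma_1$ at $a+x$ is $\ll N^{-1}e^{-ax/v}$ for all real $x$. Now
$$\log\sum_ie^{b(\Gamma_i-a)}\le\sum_i\min(1,e^{b(\Gamma_i-a)})+b\sum_i(\Gamma_i-a)_+,$$
and the right side has bounded mean for $b>\beta_c$. This gives the upper bound.

For the lower bound, let $\mathcal N=\#\{i:\Gamma_i\ge a\}$, and condition on $\Gamma_i=x\in[a,a+1]$. As in [O1, O3], we treat far cells and near annuli separately.

* *Far cells.* A cell at distance $d\ge1$ has conditional mean $xc(d)/v=O(\log t)$ and conditional variance at most $v$. It therefore exceeds $a$ with probability $\ll N^{-1}e^{Cc(d)_+}$. By (4) and the bound on $c'$, these probabilities sum to
$$\ll|I|^{-1}\int_1^{|I|+1}(1+|\zeta(2\sigma+id)|)^C\,dd\ll1 .$$
Here we used the boundedness of all mean values of $\zeta$ on $\Re s\ge1$ [Ti, §§7.7–7.8].

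* *Near cells.* Consider the $O(e^j)$ cells at distance less than $1$ with $e^{j-1}\le|i'-i|<e^j$. Fix $m\in(1,\sqrt{1+\theta})$. By (19), their conditional means are at most $a-mj+O(1)$. Their conditional variances and increment variances are at most $j+O(1)$. Sudakov–Fernique comparison with independent variables bounds the expected maximum of the centered variables by $j+O(1)$. By Gaussian concentration, the probability that one of these cells exceeds $a$ is $O(e^{-c_0j})$ for some $c_0>0$.

So there is a constant $K$ such that $\mathbb P(\mathcal N\le K\mid\Gamma_i=x)\ge\frac12$. Consequently
$$\mathbb P(\max\Gamma\ge a)=\sum_i\mathbb E\big[\mathbf 1_{\Gamma_i\ge a}/\mathcal N\big]\ge\frac{N\,\mathbb P(a\le\Gamma_1\le a+1)}{2K}\gg1 .$$
Also $\mathbb P(\max\Gamma>a+y)\ll e^{-y}$ for $y\ge0$.

Let $\chi(y)$ be the standard normal quantile of $\mathbb P(\max\Gamma\le a+y)$. By Ehrhard's inequality [Eh], $\chi$ is concave. The two bounds above give constants $C_1,C_2$ with $\chi(0)\le C_1$ and $\chi(C_2)\ge C_1+1$. Concavity then gives $\chi(-y)\le C_1-y/C_2$ for $y\ge0$. Thus $\mathbb E\max\Gamma\ge a-O(1)$, which proves (18).

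### Proof of part 1

On $\{(h,h')\in I^2:|h-h'|\le\eta\}$, the covariances of $b(H(h)+H(h'))$ and of $2bH(h)$ differ by $O(1)$. The first marginal of $\eta^{-2}dh\,dh'$ on this set is $\asymp\eta^{-1}dh$. By (L), (K) and (18),
$$\mathbb E\log\kappa=f(2b)-2f(b)+O(1)=O(1).$$

### Proof of part 2

Write $\langle\cdot\rangle$ for averages over replicas sampled from $\mathcal H_\beta$. Fix $\alpha\in(q,1]$, and put
$$y_p(h)=\Re(U_pp^{-\sigma-ih}),\qquad S=\sum_{L^q<\log p\le L^\alpha}y_p .$$

*Concentration of $S$.* By (4), the increment variances of $\beta H+xS$ are at most $t\,v(x)+o(t)$, where
$$v(x)=(\beta+x)^2(\alpha-q)+\beta^2(1-\alpha).$$
Within a cell they are $O(1)$. Use (L) and (K) to compare with independent Gaussians of variance $t\,v(x)/2$ on the cells. The inequality $\log\sum e^{\gamma_i}\le s^{-1}\log\sum e^{s\gamma_i}$ for $0<s\le1$, together with Jensen's inequality, then gives
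$$\mathbb E\log\Big(\eta^{-1}\int_Ie^{\beta H+xS}\Big)\le t\,\varphi(v(x))+o(t),\qquad\varphi(v)=\inf_{0<s\le1}\Big(\frac{1+\theta}s+\frac{sv}4\Big).$$

At $x=0$ this is an equality up to $o(t)$. For $\beta>\beta_c$, that is (18). For $\beta\le\beta_c<b$, principle (K) gives $f(\beta)\ge f(b)-(b^2-\beta^2)(1-q)t/4-o(t)$, and we let $b\downarrow\beta_c$.

The function $\varphi(v(x))$ is differentiable at $0$, with derivative $s_0=\beta\lambda(\alpha-q)/2$. Hence $\Xi(x)=\log\langle e^{x(S-s_0t)}\rangle$ satisfies $\limsup_T\mathbb E\,\Xi(x)/t\le o(|x|)$ as $x\to0$. By the Efron–Stein inequality, $\operatorname{Var}\Xi(x)=O(t)$. By Jensen's inequality, $\langle(x(S-s_0t))_+\rangle\le\log2+\Xi(x)_+$. Let $T\to\infty$, and then let $x\to0$ from both sides. We obtain
$$\mathbb E\langle|S/t-s_0|\rangle\to0. \tag{20}$$

*Integration by parts.* Let $\langle\cdot\rangle_p$ be the Gibbs average with the prime $p$ removed. That prime contributes $y_p+O(1/p)$ to $H$. So for $|\Psi|\le1$,
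$$\langle\Psi y_p(h_1)\rangle=\langle\Psi y_p(h_1)\rangle_p+\beta\Big\langle\Psi y_p(h_1)\Big(\sum_{j\le n}y_p(h_j)-ny_p(h_{n+1})\Big)\Big\rangle_p+O(p^{-3/2}).$$
Average over $U_p$, restore the prime $p$ at a further cost $O(p^{-3/2})$, and sum over the primes in $S$. Put $Q_{ij}=Q(h_i,h_j)$ and $m_\alpha(x)=\min(\alpha,x)-q$. By (4) and (20), uniformly in $\Psi$,
$$\lambda(\alpha-q)\,\mathbb E\langle\Psi\rangle=\mathbb E\Big\langle\Psi\Big(\sum_{j\le n}m_\alpha(Q_{1j})-n\,m_\alpha(Q_{1,n+1})\Big)\Big\rangle+o(1). \tag{21}$$

*Conclusion.* Taking $n=1$ and $\Psi=1$ gives $\mathbb E\langle m_\alpha(Q_{12})\rangle\to(1-\lambda)(\alpha-q)$ for every $\alpha\in(q,1]$. This forces (a). Taking $\alpha=1$ in (21) then gives (b).

In any subsequential limit of the overlap array, all entries lie in $\{q,1\}$. By the triangle inequality for $|h_i-h_j|$, having overlap $1$ is an equivalence relation. By (b) and exchangeability, given the partition of $\{1,\dots,n\}$, the index $n+1$ joins a given class of size $k$ with probability $(k-\lambda)/n$. This is the Chinese restaurant rule. For $\lambda<1$ it produces the partition sampled from Poisson–Dirichlet weights of parameter $\lambda$ [Pi, Theorem 3.2], and for $\lambda=1$ it produces singletons. This proves (c). ∎

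## 7. Proof of Theorems 1 and 2

For a function $F$ on $I$, write $N_b(F)=(\eta^{-1}\int_I|F|^b)^{1/b}$. Let $N_b(\zeta)$ refer to $h\mapsto\zeta(\sigma+i\tau+ih)$.

**Lemma 12.** *Let $\omega\to\infty$ with $\omega=L^{o(1)}$. If $\beta_c<b\le4$ and $\beta>b$, then $N_b(\zeta)/N_\beta(\zeta)$ is bounded in probability.*

*Proof.* Let $\kappa'=\mathcal G_b^{\otimes2}(|h_1-h_2|\le\eta)$. Its $k$-th moment is a probability involving $2k$ replicas. Theorem 2 is already proved at exponent $b$, so the moments of $\kappa'$ and $\kappa$ differ by $o(1)$. Both variables lie in $[0,1]$. By polynomial approximation and Proposition 11, $1/\kappa'$ is therefore bounded in probability.

Some interval of length $2\eta$ has $\mathcal G_b$-mass at least $\kappa'$. Hölder's inequality on that interval gives $\kappa'N_b(\zeta)^b\le2N_\beta(\zeta)^b$. ∎

For holomorphic $F$ and $b>0$, subharmonicity of $|F|^b$ gives
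$$\int_I|F(ih)|^bdh+\frac1L\sup_{h\in I}|F(ih)|^b\ll\operatorname*{avg}_{|z|\le2/L}\int_I|F(z+ih)|^bdh. \tag{22}$$
For the supremum, note that $|F(ih_0)|^b\ll\operatorname{avg}_z|F(z+ih)|^b$ whenever $|h-h_0|\le1/L$, and average over such $h\in I$.

Now let $\beta>4$. If $\theta\ge3$, let $R$ grow so slowly that $\eta\log X/t=\omega e^{-R}/t\to\infty$. Put $W=\operatorname{avg}_{|z|\le2/L}\int_I|\mathcal E(z,h)|^4dh$.

By (14) at exponent $4$, whp $u_4W\le X^{-\eta/2}$. By (17) at exponent $4$, whp $1/u_4\le2\eta N_4(\zeta)^4$. Since $\eta^{-1}\le L$, inequality (22) gives whp
$$N_\beta(\mathcal E(0,\cdot))\ll(LW)^{1/4}\ll(\omega X^{-\eta/2})^{1/4}N_4(\zeta).$$

If $\theta<3$, then $\beta_c<4$ and Lemma 12 applies with $b=4$. If $\theta\ge3$, Hölder's inequality gives $N_4(\zeta)\le L^CN_\beta(\zeta)$, while $X^{-\eta}$ is smaller than every fixed power of $1/L$. In both cases $N_\beta(\mathcal E(0,\cdot))/N_\beta(\zeta)\to0$ in probability.

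By Minkowski's inequality, the same holds with $N_\beta(D)$ in the denominator. Proposition 8 gives $u_\beta\int_I|D|^\beta\to1$ in probability, so (16) follows. This completes the proof of Theorem 2.

Theorem 1 follows from Theorem 2, Proposition 11 and (5). ∎

## 8. Proof of Theorem 3

Put $F(h)=|\zeta(\frac12+i\tau+ih)|$, and let $\mathcal G^*$ be the probability measure on $I$ with density proportional to $F^\beta$. We use an auxiliary line $\sigma=\frac12+\omega/L$ with $\omega=e^{2R}$, where $R\to\infty$ and $R=o(t)$. Negligible now means $O(\omega^{-j})$ for every $j$. The measure $\mathcal G^*$ does not depend on $R$.

Take $b=\beta$ if $\beta<4$. Otherwise $\theta<3$, and we fix $b\in(\beta_c,4)$. For deterministic $B\subset I^2$, let $B^+$ be its $\eta$-neighbourhood in $I^2$ for the sup norm. We show that whp
$$\omega^{-C}\big(g_\beta^{\otimes2}(B)-o(1)\big)\le\mathcal G^{*\otimes2}(B^+),\qquad\mathcal G^{*\otimes2}(B)\le\omega^C\,g_b^{\otimes2}(B)^{1-b/4}. \tag{23}$$

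**Upper bounds.** First, whp
$$u_\beta F^\beta\le\omega^Cu_bF^b\quad\text{on }I. \tag{24}$$
This is trivial if $b=\beta$. Otherwise, (13) at exponent $b$, Hölder's inequality, (22) and Markov's inequality give $\sup_IF^b\le\omega^CL/u_b$ whp. Lemma 12 and (17) give $(L/u_b)^{\beta/b}\le\omega^CL/u_\beta$ whp. Together these give $\sup_IF^{\beta-b}\le\omega^Cu_b/u_\beta$, which is (24).

By (13), whp $\int_I(F/A)^4g_b\le\omega^C$. Since $u_bF^b=(F/A)^bg_b$, Hölder's inequality and (24) give whp
$$u_\beta\int_IF^\beta\le\omega^C,\qquad u_\beta^2\int_B(F\otimes F)^\beta\le\omega^Cg_b^{\otimes2}(B)^{1-b/4}. \tag{25}$$

**Lower bounds.** Let $\Pi(dy)=\eta\,dy/(\pi(\eta^2+y^2))$. By (13), for a small fixed $\varepsilon>0$, the function
$$M(\tau,h)=\int\big(F(h+y)/A(h)\big)^\varepsilon\,\Pi(dy)$$
satisfies $\int M\,d\mu_\beta\ll\int(\omega+L|y|)^{1/2}\,\Pi(dy)\ll\omega^{1/2}$. Together with Proposition 8 and (14), this shows that outside a set of $\mu_\beta$-measure $o(1)$,
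$$M(\tau,h)\le\omega\quad\text{and}\quad|\zeta(\sigma+i\tau+ih)|\ge A(h)/2 .$$
Call such pairs $(\tau,h)$ good.

The function $\zeta(s)(s-1)/s$ is holomorphic and of polynomial growth on $\Re s\ge\frac12$. Its log-modulus is therefore at most the Poisson integral of its boundary values. Let $J=[0,\eta]$ if $h\le0$, and $J=[-\eta,0]$ otherwise. Then $h+J\subset I$ and $\Pi(J)=\frac14$. For a good pair, Jensen's inequality on $J$ and on its complement gives
$$-1\le\int\log\frac{F(h+y)}{A(h)}\,\Pi(dy)\le\frac1{4\beta}\log\Big(\frac4{\pi\eta}\int_J\frac{F(h+y)^\beta}{A(h)^\beta}\,dy\Big)+\frac{\log(1+M)}\varepsilon .$$
Hence $\eta^{-1}\int_JF(h+y)^\beta dy\ge\omega^{-C}A(h)^\beta$.

Multiply by $u_\beta$ and integrate over good points, or over pairs of good points in $B$. The remaining points have $g_\beta$-mass $o(1)$ whp. So whp
$$u_\beta\int_IF^\beta\ge\omega^{-C},\qquad u_\beta^2\int_{B^+}(F\otimes F)^\beta\ge\omega^{-C}\big(g_\beta^{\otimes2}(B)-o(1)\big).$$
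With (25), this proves (23).

**Support of the limit.** Fix $\varepsilon>0$. Let $B=\{Q\ge q+\varepsilon\}$ if $\beta\le\beta_c$, and $B=\{q+\varepsilon\le Q\le1-\varepsilon\}$ otherwise. Note that $b=\beta$ in the first case.

For each *fixed* $R$, Proposition 11 gives $\mathbb E_U\mathcal H_b^{\otimes2}(B)\to0$. We can therefore let $R\to\infty$ so slowly that this probability is at most $e^{-R^2}$. By Proposition 8, $\mathbb E_\tau g_b^{\otimes2}(B)$ is then negligible. By (23), $\mathcal G^{*\otimes2}(B)\to0$ in probability.

If $\beta\le\beta_c$, all off-diagonal overlaps thus tend to $q$ in probability, which gives (PD). If $\beta>\beta_c$, every limit law of $\rho_{12}$ is supported on $\{q,1\}$.

**Both atoms are charged.** Let $\beta>\beta_c$, and let $B$ be either $\{Q<q+\varepsilon\}$ or $\{Q>1-\varepsilon\}$, with $\varepsilon=(1-q)/5$. Let $B'$ be the same set with $2\varepsilon$ in place of $\varepsilon$. Then $B^+\subset B'$ for large $T$.

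By Propositions 8 and 11, $g_\beta^{\otimes2}(B)$ is bounded in $L^2$, and its mean tends to $\lambda$ or to $1-\lambda$. Both limits are positive. So $g_\beta^{\otimes2}(B)$ exceeds a positive constant with probability bounded below. By (23),
$$\mathbb E_\tau\mathcal G^{*\otimes2}(B')\gg e^{-2CR}.$$
This holds for every choice of $R\to\infty$ with $R=o(t)$, with the same $C$, and the left side does not depend on $R$. If the left side tended to $0$ along a sequence, a sufficiently slowly growing $R$ would give a contradiction. Its lower limit is therefore positive for both choices of $B$. ∎
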